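\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{rem*}{Remark}
\newtheorem*{DLSholder}{Theorem 3.9 in \cite{DLS}}
\newtheorem*{DLScompact}{Proposition 3.20 in \cite{DLS}}
\newtheorem*{DLSselect}{Proposition 1.2 in \cite{DLS}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\QQ}{{\bf Q}_Q}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Dir}{\operatorname{Dir}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\mean}{\operatorname*{mean}}

\title{Boundary continuity of Dirichlet minimizing multiple-valued functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

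\begin{document}

\maketitle

\begin{abstract}
We prove that Dirichlet minimizing multiple-valued functions attain continuous boundary values on every Lipschitz domain of dimension at most three, and on $C^1$ domains and convex domains of any dimension. In each dimension $m\geq 4$ we also give a Lipschitz domain and Lipschitz boundary values for which every minimizer is discontinuous at a boundary point.
\end{abstract}

\section*{Introduction}

The Dirichlet problem for functions with values in the space $\QQ(\R^n)$ of unordered $Q$-tuples of points is the linear model behind the regularity theory of mass-minimizing currents. Its basic properties are due to F.~J. Almgren, Jr. \cite{Alm}. In the form given by C. De Lellis and E. Spadaro \cite{DLS} they read:

\begin{thm*}
Let $\Omega\subset\R^m$ be a bounded Lipschitz domain. The trace of any function in $W^{1,2}(\Omega,\QQ(\R^n))$ is the trace of a Dirichlet minimizing function, and every such minimizer is locally H\"older continuous in $\Omega$.
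\end{thm*}

\noindent This says nothing about the behaviour at $\partial\Omega$. The open problems listed by De Lellis in \cite{DL} include the question whether minimizers are continuous, or H\"older continuous, up to the boundary when the boundary values are regular enough. For $Q=1$ barriers give the answer. For $Q\geq2$ there is no comparison principle.

W. Zhu \cite{Zhu} proved that continuous boundary values are attained on a planar disc. J. Hirsch \cite{Hir} extended this to planar Lipschitz domains. In arbitrary dimension he proved H\"older continuity up to the boundary when $\partial\Omega$ is of class $C^1$ and the boundary values are in $C^{0,\beta}$ with $\beta>1/2$. To our knowledge these are the best results available. For $m\geq3$ they leave open the case of boundary values that are merely continuous, or $C^{0,\beta}$ with $\beta\leq 1/2$, even on a ball. They also leave open the case of Lipschitz domains, even for smooth boundary values. We settle both cases, and the second answer depends on the dimension.

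\begin{thmA}
Let $m\geq2$ and let $\Omega\subset\R^m$ be a bounded Lipschitz domain. Assume that $m\leq3$, or that $\partial\Omega$ is of class $C^1$, or that $\Omega$ is convex. Let $u:\Omega\to\QQ(\R^n)$ be Dirichlet minimizing with boundary values $g$.
\begin{enumerate}
\item If $g$ is continuous, then $u$ extends continuously to $\overline\Omega$ with $u=g$ on $\partial\Omega$.
\item If $g\in C^{0,\beta}$ for some $0<\beta\le1$, then $u\in C^{0,\sigma}(\overline\Omega)$ with $\sigma=\sigma(\Omega,n,Q,\beta)>0$.
\end{enumerate}
\end{thmA}

\begin{thmB}
Let $m\geq4$ and $n\geq2$. For each $Q\geq Q_0(m)$ there are a bounded Lipschitz domain $\Omega\subset\R^m$ with $0\in\partial\Omega$, and a Lipschitz function $g:\partial\Omega\to\QQ(\R^n)$ that is constant near $0$, such that every Dirichlet minimizing $u$ with boundary values $g$ satisfies
$$\limsup_{\Omega\ni x\to0}\G(u(x),g(0))\geq\sin(\pi/Q).$$
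For $m=3$ the same holds with the Lipschitz domain replaced by the unit ball minus a solid double cone.
\end{thmB}

Thus boundary continuity holds on all Lipschitz domains, for all $Q$ and $n$, if and only if $m\leq3$. Moreover the exterior cone condition, and hence Wiener's criterion, does not guarantee continuity in any dimension $m\geq3$.

Our starting point is the work of J. Goblet and W. Zhu \cite{GZ} on nearly minimizing functions. They showed that interior H\"older continuity rests on a few energy comparisons, and therefore survives when minimality is weakened. A comparison built from Almgren's semi-retraction handles points of small energy. A comparison with a cone gives a monotonicity formula, and a blow-up then shows that the energy is small at every point. They mention the boundary only as a motivation and prove nothing there. We carry their scheme to the boundary, where it is the class of competitors that is restricted. Continuous boundary values give no bound on the rescaled energy, so we use the semi-retraction to estimate only the energy away from the boundary value. This reduces Theorem A to a Liouville theorem. In Theorem B the cone comparison works against continuity. It keeps the energy small at all scales, too small to undo a cyclic twist of the $Q$ sheets.

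Several other ideas are borrowed. The Liouville theorem for convex domains follows the half-space argument of R. Schoen and K. Uhlenbeck \cite{SU}. In dimension three we combine a weak form of Rellich's identity with Almgren's frequency function. Trapping a winding number behind an energy barrier is familiar from Ginzburg--Landau theory \cite{RS,MSZ}.

Section \ref{pre} fixes the notation. Section \ref{const} contains the energy estimates and the Liouville theorem for constant boundary values. In Section \ref{cont} we deduce Theorem A and construct the examples of Theorem B.

\section{Preliminaries}\label{pre}

We write $U^m(x,r)$, or $U(x,r)$, for the open ball in $\R^m$, where $m\geq2$. The average of $f$ over $A$ is $\mean_Af$. The facts recalled in the first two subsections are in \cite{Alm,DLS}.

\subsection{The metric space $\QQ(\R^n)$}
Its elements are the sums $q=\sum_{i=1}^Q[[q_i]]$ of Dirac masses, and
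$$\G(q,q')^2=\min_\sigma\sum_i|q_i-q'_{\sigma(i)}|^2,$$
the minimum being over permutations. There are a bi-Lipschitz embedding $\xi$ of $\QQ(\R^n)$ in a Euclidean space and a Lipschitz retraction $\rho$ onto its image. For $0\leq t\leq1$ we set
$$I_t(q,q')=\xi^{-1}\circ\rho\big((1-t)\xi(q)+t\xi(q')\big).$$
Then $I_0(q,q')=q$, $I_1(q,q')=q'$ and $\G(I_t(q,q'),q)\leq Ct\,\G(q,q')$.

\subsection{Sobolev functions and minimizers}
We say that $u\in W^{1,2}$ if $\xi\circ u\in W^{1,2}$. Such a function has an approximate differential $\sum_i[[Du_i]]$ almost everywhere, and we put
$$|Du|^2=\sum_i|Du_i|^2,\qquad\Dir(u;A)=\int_A|Du|^2.$$
For Sobolev functions $u,v$ and a Lipschitz function $0\leq\eta\leq1$,
\begin{equation}\label{interp}
|D\,I_\eta(u,v)|\leq C(n,Q)\big(|Du|+|Dv|+|\nabla\eta|\,\G(u,v)\big).
\end{equation}

Let $A$ be bounded and open. A function $u\in W^{1,2}(A,\QQ(\R^n))$ is \emph{Dirichlet minimizing} in $A$ if $\Dir(u;A)\leq\Dir(v;A)$ whenever $\xi\circ v-\xi\circ u\in W^{1,2}_0(A)$. On a Lipschitz domain the last condition says that $u$ and $v$ have the same trace. We always use the continuous representative of a minimizer.

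\subsection{Dilations}\label{dil}
Fix $T\in\QQ(\R^n)$. Let $s$ be the least distance between distinct points of its support, with $s=\infty$ if there is only one point, and put
$$\delta=\delta(T)=\min\{1,s/24\}.$$
If $\G(q,T)\leq6\delta$, each $q_i$ has a unique nearest point $p_i$ in the support of $T$, and $\G(q,T)^2=\sum_i|q_i-p_i|^2$. For $0\leq\lambda\leq2$ we define
$$\lambda\star q=\sum_i[[p_i+\lambda(q_i-p_i)]].$$
This is a Lipschitz function of $(\lambda,q)$. Let $u\in W^{1,2}$ and $w=\G(u,T)$. Then $|\partial_ew|\leq|\partial_eu|$ for every direction $e$. On $\{w\leq6\delta\}$ we have $w\nabla w=\sum_i(u_i-p_i)\cdot Du_i$. Hence, for a Sobolev function $0\le\lambda\le2$, almost everywhere on that set
\begin{equation}\label{polar}
|D(\lambda\star u)|^2=|\nabla(\lambda w)|^2+\lambda^2\big(|Du|^2-|\nabla w|^2\big).
\end{equation}

\section{Minimizer with constant boundary values}\label{const}

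Throughout this section $T\in\QQ(\R^n)$ is fixed and $\delta=\delta(T)$. The letter $w$ denotes the distance from $T$ of the multiple-valued function under consideration, and carries the same index.

\begin{definition}
An $L$-epigraph is a set $\Omega=\{x_m>h(x_1,\dots,x_{m-1})\}$ with $h(0)=0$ and $\operatorname{Lip}h\leq L$. A $T$-minimizer on $\Omega$ is a bounded function $v\in W^{1,2}_{\rm loc}(\R^m,\QQ(\R^n))$ such that $v=T$ outside $\Omega$ and
$$\Dir(v;U)\leq\Dir(v';U)$$
whenever $U$ is a ball, $v'\in W^{1,2}_{\rm loc}$, $v'=T$ outside $\Omega$, and $v'=v$ outside a compact subset of $U$.
\end{definition}

\subsection{Energy estimates}
We shall use two results on interior behaviour.

\begin{DLSholder}
There is $\alpha=\alpha(m,Q)\in(0,1)$ such that every $u$ that is Dirichlet minimizing in $U(0,1)$ satisfies
$$[u]_{C^{0,\alpha}(U(0,1/2))}\leq C(m,n,Q)\,\Dir(u;U(0,1))^{1/2}.$$
\end{DLSholder}

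\begin{DLScompact}
If the functions $u_j$ are Dirichlet minimizing in $A$ and converge weakly in $W^{1,2}$ to $u$, then $u$ is Dirichlet minimizing in every open $A'\Subset A$.
\end{DLScompact}

In the next lemma, ``$w\leq k$ on $\partial\Omega\cap U$'' means that $\zeta(w-k)_+\in W^{1,2}_0(\Omega\cap U)$ for all $\zeta\in C_c^\infty(U)$. On a Lipschitz boundary this is an inequality for the trace.

\begin{lem}[Truncated Caccioppoli Inequality]\label{cacc}
Let $\Omega$ be open, $U=U(y,R_0)$ and $0\leq k\leq\delta$. Suppose that $u$ is Dirichlet minimizing in $\Omega\cap U$ and that $w\leq k$ on $\partial\Omega\cap U$. Write $\Omega_r=\Omega\cap U(y,r)$. Then for $0<r<R\leq R_0$,
$$\int_{\Omega_r}|\nabla(w-k)_+|^2+\Dir\big(u;\Omega_r\cap\{w>2k\}\big)\leq\frac{C(m,n,Q)}{(R-r)^2}\int_{\Omega_R}(w-k)_+^2.$$
\end{lem}

\begin{proof}
Let $\psi(t)=\min\{t,(3\delta-t/2)_+\}$. Define $Pu=(\psi(w)/w)\star u$ where $0<w\leq6\delta$, and $Pu=T$ elsewhere. This is a version of Almgren's semi-retraction. We have $Pu=u$ on $\{w\leq2\delta\}$, $\G(u,Pu)\leq2w$, and $|D(Pu)|\leq|Du|$ by \eqref{polar}.

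Put $r'=(r+R)/2$. Take cut-off functions $\eta_1\in C_c^\infty(U(y,R))$ and $\eta_2\in C_c^\infty(U(y,r'))$, equal to $1$ on $U(y,r')$ and $U(y,r)$ respectively, with gradients at most $C/(R-r)$. Outside $U(y,r')$ let $v=I_{\eta_1}(u,Pu)$. Inside $U(y,r')$ let $v=T$ where $w=0$ or $w\geq6\delta$, and otherwise
$$v=\lambda\star u,\qquad\lambda w=\psi(w)-\eta_2\,(\psi(w)-k)_+ .$$
The two definitions agree on $\partial U(y,r')$, so $v\in W^{1,2}$. Since $w\leq2(w-k)$ on $\{w>2\delta\}$, we have $\G(u,v)\leq C\eta_1(w-k)_+$. Hence $v$ is a competitor for $u$ in $\Omega_R$.

Define
$$e=\begin{cases}0&\text{if }w\leq k,\\ |\nabla w|^2+(1-k^2/w^2)\big(|Du|^2-|\nabla w|^2\big)&\text{if }k<w\leq2\delta,\\ |Du|^2&\text{if }w>2\delta.\end{cases}$$
On $\{w\leq k\}$ we have $v=u$. In $\Omega_r\cap\{k<w\leq2\delta\}$ we have $\lambda w=k$, so $|Du|^2-|Dv|^2=e$ by \eqref{polar}. In $\Omega_r\cap\{w>2\delta\}$ we have $\lambda\leq1/2$ and $|\nabla(\lambda w)|\leq|\nabla w|/2$, so $|Dv|^2\leq|Du|^2/4$. Therefore
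$$|Du|^2-|Dv|^2\geq\tfrac34e\quad\text{in }\Omega_r.$$

We claim that
$$|Dv|^2-|Du|^2\leq Ce+C(R-r)^{-2}(w-k)_+^2\quad\text{in }\Omega_R\setminus\Omega_r.$$
On $\{k<w\leq2\delta\}$, either $v=u$, or \eqref{polar} applies with $\lambda\leq1$ and $\lambda w=w-\eta_2(w-k)$. On $\{w>2\delta\}$ the claim follows from \eqref{interp}, \eqref{polar} and $w\leq2(w-k)$.

Minimality now gives
$$\int_{\Omega_r}e\leq C\int_{\Omega_R\setminus\Omega_r}e+\frac{C}{(R-r)^2}\int_{\Omega_R}(w-k)_+^2 .$$
We add $C\int_{\Omega_r}e$ to both sides and apply the usual iteration (Lemma 6.1 in \cite{Giu}), which removes the first term on the right. Finally $e\geq|\nabla(w-k)_+|^2$ everywhere, and $e\geq\frac34|Du|^2$ on $\{w>2k\}$.
\end{proof}

The constant does not depend on $T$. Taking $k=0$ and using Theorem 3.9 in \cite{DLS}, we obtain for every $u$ that is Dirichlet minimizing in $U(x,r)$, and every $T$,
\begin{equation}\label{interior}
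\G(u(x'),u(x))\leq C\left(\frac{|x'-x|}{r}\right)^\alpha\sup_{U(x,r)}\G(u,T)\qquad\text{if }|x'-x|<r/4 .
\end{equation}

\begin{lem}\label{sup}
There is $C_1=C_1(m,n,Q)$ with the following property. If $v$ is a $T$-minimizer, $U(y,r)$ is any ball in $\R^m$, and
$$K:=C_1\Big(\mean_{U(y,r)}w^2\Big)^{1/2}\leq\delta,$$
then $w\leq K$ almost everywhere in $U(y,r/2)$.
\end{lem}

\begin{proof}
By Lemma \ref{cacc}, the function $w\in W^{1,2}_{\rm loc}(\R^m)$ satisfies the Caccioppoli inequality on $\{w>k\}$ for all $k\in[0,\delta]$. De Giorgi's proof of local boundedness (Chapter 7 in \cite{Giu}) uses only the levels $K(1-2^{-i})$, $i\geq0$, and these lie in $[0,\delta]$.
\end{proof}

\begin{lem}[Compactness]\label{compact}
Let $\Omega_j$ be $L$-epigraphs, $R_j\to\infty$ and $\kappa_j\to0$. Let $u_j$ be Dirichlet minimizing in $\Omega_j\cap U(0,R_j)$, with $w_j\leq M$ there and $w_j\leq\kappa_j$ on $\partial\Omega_j\cap U(0,R_j)$. Then, along a subsequence, $\Omega_j$ converges to an $L$-epigraph $\Omega$, and $u_j$ converges locally uniformly in $\Omega$ to a $T$-minimizer on $\Omega$.
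\end{lem}

\begin{proof}
We may assume that the functions $h_j$ defining $\Omega_j$ converge locally uniformly to some $h$. By \eqref{interior}, Lemma \ref{cacc} and Proposition 3.20 in \cite{DLS}, we may also assume that $u_j$ converges locally uniformly in $\Omega$ to a function $v$ that is Dirichlet minimizing in every open $A\Subset\Omega$. We extend $v$ by $T$.

Fix $R>0$ and $0<\kappa\leq\delta$, and apply Lemma \ref{cacc} to $u_j$ with $k=\kappa$ and $j$ large. By lower semicontinuity of the energy,
$$\Dir\big(v;\Omega\cap U(0,R)\cap\{w>2\kappa\}\big)\leq CM^2R^{m-2}.$$
The functions $(w_j-\kappa)_+$, extended by zero, are bounded in $W^{1,2}(U(0,R))$ independently of $\kappa$. They converge almost everywhere to $(w-\kappa)_+$. Letting $\kappa\to0$, we find that $v\in W^{1,2}(\Omega\cap U(0,R))$ and $w\in W^{1,2}(U(0,R))$. So $v$ has trace $T$ on $\partial\Omega$, and $v\in W^{1,2}_{\rm loc}(\R^m)$.

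Let $v'$ be a competitor for $v$ in a ball $U$, and put $d=x_m-h$. Hardy's inequality on vertical lines gives $\int_\Omega\G(v,v')^2d^{-2}<\infty$. Set $\chi_t=\min\{1,(d/t-1)_+\}$. The function $I_{\chi_t}(v,v')$ differs from $v$ only on a compact subset of $\Omega$. Therefore, by \eqref{interp},
$$\Dir(v;U)\leq\Dir(v';U)+C\int_{U\cap\{0<d<2t\}}\Big(|Dv|^2+|Dv'|^2+\frac{\G(v,v')^2}{d^2}\Big).$$
The last integral tends to $0$ with $t$.
\end{proof}

\subsection{Variations}
For a $T$-minimizer $v$ on $\Omega$ and $X\in C_c^\infty(\R^m,\R^m)$ we put
$$S_{ab}=\sum_i\partial_av_i\cdot\partial_bv_i,\qquad\Lambda(X)=\int\Big(\tr S\,\dv X-2\sum_{a,b}S_{ab}\,\partial_aX^b\Big).$$
We call $X$ \emph{inward} if $x+tX(x)\in\Omega$ for all $x\in\Omega$ and all small $t>0$.

\begin{lem}\label{var}
Let $v$ be a $T$-minimizer on $\Omega$.
\begin{enumerate}
\item If $X$ is inward, then $\Lambda(X)\geq0$. In particular $\Lambda(X)=0$ if $X$ is supported in $\Omega$.
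\item If $w\leq\delta$ in an open set $A\subset\R^m$, then $\Delta(w^2)=2\tr S$ in $A$ in the sense of distributions.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), the function $v\circ(\mathrm{id}+tX)^{-1}$ is a competitor for small $t>0$. The derivative of its energy at $t=0$ is $\Lambda(X)$. For (2), let $\varphi\in C_c^\infty(A)$. The function $(1+t\varphi)\star v$ is a competitor for small $|t|$. By \eqref{polar}, the derivative of its energy at $t=0$ is $\int2\varphi|Dv|^2+\nabla(w^2)\cdot\nabla\varphi$.
\end{proof}

The next lemma is Almgren's frequency argument, put in a form that is stable under weak limits.

\begin{lem}[Unique Continuation]\label{uc}
Let $A$ be open and connected, let $0\leq f\in L^1_{\rm loc}(A)$, and let $S$ be a Radon measure on $A$ with values in symmetric matrices. Assume that, in the sense of distributions,
\begin{enumerate}
\item $\Delta f=2\tr S$,
\item $\dv\big(2S-(\tr S)\,\mathrm{Id}\big)=0$,
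\item $t^2f+t\,\partial_ef+S(e,e)\geq0$ for all $t\in\R$ and $e\in\R^m$.
\end{enumerate}
If $f$ vanishes on a nonempty open subset of $A$, then $f=0$.
\end{lem}

\begin{proof}
By connectedness it suffices to show that if $f=0$ near $y$ and $U(y,R)\Subset A$, then $f=0$ in $U(y,R)$. The hypotheses are preserved by mollification, so we may assume that $f$ and $S$ are smooth. With $\nu$ the outer normal, set
$$H(r)=\int_{\partial U(y,r)}f,\qquad D(r)=\int_{U(y,r)}\tr S,\qquad N(r)=\int_{\partial U(y,r)}S(\nu,\nu).$$
By (1), $2D=\int_{\partial U(y,r)}\partial_\nu f$. Hence $H'=(m-1)H/r+2D$, and (3) gives $D^2\leq HN$. Multiplying (2) by $x-y$ and integrating gives $D'=(m-2)D/r+2N$. So, where $H>0$,
$$\Big(\frac{rD}{H}\Big)'=\frac{2r(HN-D^2)}{H^2}\geq0 .$$
Suppose $H(r_1)>0$, and let $r_0>0$ be the largest zero of $H$ below $r_1$. Then $(\log H)'=(m-1+2rD/H)/r$ is bounded above on $(r_0,r_1)$. This contradicts $H(r_0)=0$.
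\end{proof}

Note that (3) always holds for $f=w^2$ and the tensor $S$ of $v$, because $|\partial_ew|\leq|\partial_ev|$.

\subsection{Liouville theorem}

\begin{thm}\label{liouville}
Let $\Omega\subset\R^m$ be an $L$-epigraph. If $m\leq3$, or if $\Omega$ is convex, then every $T$-minimizer $v$ on $\Omega$ is identically $T$.
\end{thm}

\begin{proof}
Since $v$ is bounded, Lemma \ref{cacc} with $k=0$ gives
\begin{equation}\label{growth}
\Dir(v;U(0,R))\leq CR^{m-2}\quad\text{for all }R>0.
\end{equation}
Let $R_j\to\infty$ and $v_j(x)=v(R_jx)$. These are $T$-minimizers on $R_j^{-1}\Omega$, with tensors $S_j$ and first variations $\Lambda_j$. By Lemma \ref{compact} we may assume that $v_j$ converges to a $T$-minimizer $v_\infty$ on an $L$-epigraph $\Omega_\infty$. Then $w_j\to w_\infty$ in $L^2_{\rm loc}(\R^m)$. By \eqref{growth} we may also assume that $S_j\,dx$ converges weakly to a measure $\bar S$.

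It suffices to prove that $w_\infty=0$. Indeed, the mean of $w^2$ over $U(0,R_j)$ then tends to $0$, and Lemma \ref{sup} gives $w=0$.

\medskip
\emph{The case $m\leq3$.} Let $e=(e',e_m)$ satisfy $e_m>L|e'|$. For $0\leq\varphi\in C_c^\infty(\R^m)$ the field $\varphi e$ is inward. By Lemma \ref{var}, $\Lambda(\varphi e)=\int\varphi\,d\mu_e$ for a nonnegative Radon measure $\mu_e$. Taking for $\varphi$ a cut-off function and using \eqref{growth}, we get
$$\mu_e(U(0,R))\leq CR^{m-3}.$$
So $\mu_e=0$ if $m=2$, and $\mu_e$ is \emph{finite} if $m=3$. In both cases
$$\Lambda_j(\varphi e)=R_j^{3-m}\int\varphi(x/R_j)\,d\mu_e(x)\longrightarrow0\qquad\text{for }\varphi\in C_c^\infty(\R^m\setminus\{0\}).$$
The vectors $e$ considered span $\R^m$. Hence $\bar S$ satisfies (2) of Lemma \ref{uc} in all of $\R^m\setminus\{0\}$, across $\partial\Omega_\infty$.

We next find a boundary ball in which $w_\infty$ is small. For small $t$, choose at least $ct^{1-m}$ disjoint balls $U(y,2t)$ with $y\in\partial\Omega_\infty$ and $1\leq|y|\leq C$. The Poincar\'e inequality on vertical segments bounds the integral of $w_\infty^2$ over their union by $Ct^2$. On one of these balls the mean of $w_\infty^2$ is therefore at most $Ct$. Fix $t<1/2$ so small that $C_1(Ct)^{1/2}<\delta$.

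By Lemma \ref{sup}, $w_j\leq\delta$ in $U(y,t)$ for all large $j$. So the pairs $(w_j^2,S_j)$ satisfy (1) and (3) of Lemma \ref{uc} in $U(y,t)$, and the same is true of their limit $(w_\infty^2,\bar S)$. Since $w_\infty$ vanishes on the nonempty open set $U(y,t)\setminus\overline{\Omega}_\infty$, it vanishes in $U(y,t)$.

Let $A$ be a component of $\Omega_\infty\cap\{w_\infty<\delta\}$ that meets $U(y,t)$. Lemmas \ref{var} and \ref{uc}, applied to $v_\infty$ and its own tensor, give $w_\infty=0$ in $A$. By continuity $A$ is relatively closed in $\Omega_\infty$. Hence $A=\Omega_\infty$.

\medskip
\emph{The convex case.} Let $\nu=x/|x|$. Since $0\in\overline\Omega$, the field $-\varphi(|x|)x$ is inward when $\varphi\geq0$. Letting $\varphi$ tend to the characteristic function of $[0,r]$ in Lemma \ref{var}, we get for almost every $r$
$$\frac{d}{dr}\Big(r^{2-m}\Dir(v;U(0,r))\Big)\geq2r^{2-m}\int_{\partial U(0,r)}|\partial_\nu v|^2 .$$
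With \eqref{growth} this gives $\int_{|x|>1}|x|^{2-m}|\partial_\nu v|^2<\infty$. Thus, for every annulus $A=\{a<|x|<b\}$ with $0<a<b<\infty$,
\begin{equation}\label{radial}
\int_A|\partial_\nu v_j|^2\longrightarrow0 .
\end{equation}

The set $\Omega_\infty$ is an open convex cone, and its closure is the recession cone of $\Omega$. There is $e\in\overline\Omega_\infty$ with $e\cdot x>0$ for all $x\in\Omega_\infty$. To see this, take $e_0\neq0$ with $e_0\cdot x>0$ on $\Omega_\infty$, and let $e$ be its nearest point in $\overline\Omega_\infty$. Then $(e-e_0)\cdot x\geq0$ on $\Omega_\infty$.

Let $\varphi$ be smooth, equal to $1$ on $[0,a]$ and to $0$ on $[b,\infty)$, with $\varphi'<0$ on $(a,b)$. The field $\varphi(|x|)e$ is inward for $R_j^{-1}\Omega$. So by Lemma \ref{var}, \eqref{growth} and \eqref{radial},
$$\int|\varphi'|\,(e\cdot\nu)\tr S_j\leq2\int|\varphi'|\,S_j(\nu,e)\longrightarrow0 .$$
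The nonnegative measure $\tr\bar S$ is supported in $\overline\Omega_\infty$, where $e\cdot\nu\geq0$. It must therefore vanish on $A\cap\Omega_\infty$. Since $|\nabla w_j|^2\leq\tr S_j$, we get $\nabla w_\infty=0$ there. Outside $\Omega_\infty$ we have $w_\infty=0$. As $A$ is connected, $w_\infty=0$ in $A$, and $A$ was arbitrary.
\end{proof}

\section{Minimizer with continuous boundary values}\label{cont}

\subsection{Regularity}
Throughout this subsection $\Omega$ satisfies the hypotheses of Theorem A.

\begin{prop}[Oscillation Decay]\label{decay}
There are $0<\theta<1/4$ and $r_0>0$, depending only on $\Omega$, $n$ and $Q$, with the following property. Let $u$ be Dirichlet minimizing in $\Omega$, and let $y\in\partial\Omega$, $0<r\leq r_0$, $T\in\QQ(\R^n)$ and $M>0$. If
$$\G(u,T)\leq M\ \text{ in }\Omega\cap U(y,r),\qquad\G(u,T)\leq\theta M\ \text{ on }\partial\Omega\cap U(y,r),$$
then $\G(u,T)\leq M/2$ in $\Omega\cap U(y,\theta r)$.
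\end{prop}

\begin{proof}
Multiplying the values by $1/M$, we may take $M=1$. If the statement is false, there are $\theta_j\to0$, $r_j\to0$ and $u_j,y_j,T_j$ satisfying the hypotheses, and points $x_j\in\Omega\cap U(y_j,\theta_jr_j)$ with $\G(u_j(x_j),T_j)>1/2$.

We first reduce to the case where $T_j$ converges. Along a subsequence, the difference of any two of the $Q$ points of $T_j$ either converges or tends to infinity. So $T_j=\sum_lT_j^l$, where each cluster $T_j^l$ converges after a translation, and the distances between different clusters tend to infinity. For large $j$, the function $u_j$ splits accordingly in $\Omega\cap U(y_j,r_j)$ as $\sum_lu_j^l$. Each $u_j^l$ is Dirichlet minimizing there, and
$$\G(u_j,T_j)^2=\sum_l\G(u_j^l,T_j^l)^2.$$
We keep one cluster, translate it, and drop the index $l$. Then, with a possibly smaller number of values, $T_j\to T$ and $\G(u_j(x_j),T_j)\geq1/(2\sqrt Q)$.

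Let $z_j\in\partial\Omega$ be nearest to $x_j$, and let $d_j=|x_j-z_j|\leq\theta_jr_j$. We may assume that $z_j$ converges, and we choose coordinates in which $\Omega$ is a Lipschitz epigraph near the limit point. The functions $x\mapsto u_j(z_j+d_jx)$ satisfy the hypotheses of Lemma \ref{compact} with $R_j=1/(2\theta_j)$ and $\kappa_j=\theta_j+\G(T_j,T)$. A subsequence converges to a $T$-minimizer $v$ on an epigraph $\Omega_\infty$.

If $\partial\Omega$ is of class $C^1$, then $\Omega_\infty$ is a half-space. If $\Omega$ is convex, so is $\Omega_\infty$. Otherwise $m\leq3$. In all cases $v\equiv T$ by Theorem \ref{liouville}. However, the unit vectors $(x_j-z_j)/d_j$ are at distance $1$ from the rescaled boundaries. They accumulate at a point of $\Omega_\infty$ where $\G(v,T)\geq1/(2\sqrt Q)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem A]
First, $u$ is bounded. Let the closed ball of radius $M$ about $0$ in $\R^n$ contain all values of $g$. Projecting each $u_i$ onto this ball keeps the trace, and lowers the energy by at least $\int\sum_i|\nabla(|u_i|-M)_+|^2$. So $\sum_i(|u_i|-M)_+$ has zero gradient and zero trace, and it vanishes.

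For $y\in\partial\Omega$ put
$$\omega(r)=\sup_{\Omega\cap U(y,r)}\G(u,g(y)),\qquad\omega_g(r)=\sup_{\partial\Omega\cap U(y,r)}\G(g,g(y)).$$
Proposition \ref{decay} with $T=g(y)$ gives
$$\omega(\theta r)\leq\tfrac12\max\{\omega(r),\theta^{-1}\omega_g(r)\},\qquad0<r\leq r_0 .$$
If $g$ is continuous, it follows that $\omega(r)\to0$ as $r\to0$. This proves (1).

Now let $g\in C^{0,\beta}$, and set $\sigma=\min\{\alpha,\beta,\log2/\log(1/\theta)\}$. Iteration gives $\omega(r)\leq Cr^\sigma$, uniformly in $y$. Let $x,x'\in\Omega$, let $y\in\partial\Omega$ be nearest to $x$, and let $d=|x-y|$. If $|x-x'|\geq d/4$, then
$$\G(u(x),u(x'))\leq2\,\omega(6|x-x'|)\leq C|x-x'|^\sigma.$$
If $|x-x'|<d/4$, then \eqref{interior} gives
$$\G(u(x),u(x'))\leq C(|x-x'|/d)^\alpha\,\omega(2d)\leq C|x-x'|^\sigma.$$
This proves (2).
\end{proof}

\subsection{Discontinuous minimizers}
Throughout this subsection $m\geq3$ and $Q\geq3$. We identify $\R^2$ with $\mathbb C$, write $a\wedge b=a^1b^2-a^2b^1$, and take
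$$T=\sum_{k=1}^Q[[e^{2\pi ik/Q}]].$$
It is enough to treat $n=2$. Indeed, if the boundary values lie in a plane of $\R^n$, orthogonal projection shows that the values of any minimizer lie in that plane too.

We need two more known facts. The first concerns functions of one variable.

\begin{DLSselect}
Every $W^{1,2}$ function from a compact interval to $\QQ(\R^n)$ can be written as $\sum_i[[\gamma_i]]$ with single-valued $\gamma_i\in W^{1,2}$.
\end{DLSselect}

The second is that, for $u\in W^{1,2}_{\rm loc}(\R^m,\QQ(\R^2))$ and $\lambda_a=\frac12\sum_iu_i\wedge\partial_au_i$,
\begin{equation}\label{jac}
\partial_a\lambda_b-\partial_b\lambda_a=\sum_i\partial_au_i\wedge\partial_bu_i
\end{equation}
in the sense of distributions. For Lipschitz $u$, this expresses that the graph current of $u$ has no interior boundary (Theorem 2.1 in \cite{DLS2}). The general case follows by Lipschitz approximation \cite{DLS}.

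We write points of $\R^m$ as $(x_1,z)$ with $z\in\R^{m-1}$, and put
$$Z_r=U^{m-1}\big((r,0,\dots,0),r/4\big).$$
Suppose that $u(x_1,z)=T$ whenever $z\in Z_r$ and $|x_1|\geq3r$. For almost every $z\in Z_r$, the function $u(\cdot,z)$ is then a loop based at $T$. Its signed area and its energy are
$$A_u(z)=\int_\R\lambda_1(x_1,z)\,dx_1,\qquad e_u(z)=\int_\R|\partial_1u(x_1,z)|^2\,dx_1 .$$
The point of the next lemma is that its constants do not depend on $Q$.

\begin{lem}\label{quant}
For almost every $z\in Z_r$:
\begin{enumerate}
\item $\dist(A_u(z),\pi\mathbb Z)\leq12\pi\,r\,e_u(z)$;
\item if $\G(u(\cdot,z),T)<\sin(\pi/Q)$ on $\R$, then $|A_u(z)|\leq3r\,e_u(z)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $u(\cdot,z)=\sum_i[[\gamma_i]]$ on $[-3r,3r]$, and let $\ell_i$ be the length of $\gamma_i$. Then $\sum_i\ell_i^2\leq6r\,e_u(z)$.

If $6r\,e_u(z)>1/4$, then (1) is trivial. Otherwise $\big||\gamma_i|-1\big|\leq\ell_i\leq1/2$. The endpoints of the curves $\gamma_i$ are a permutation of their starting points, so the total change of argument
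$$\sum_i\int\frac{\gamma_i\wedge\gamma_i'}{|\gamma_i|^2}$$
equals $2\pi N$ for some integer $N$. Hence
$$|A_u(z)-\pi N|\leq\frac12\sum_i\int\Big||\gamma_i|-\frac1{|\gamma_i|}\Big|\,|\gamma_i'|\leq\frac32\sum_i\ell_i^2\leq9r\,e_u(z).$$

The open discs of radius $\sin(\pi/Q)$ about the points of $T$ are disjoint. So in case (2) each $\gamma_i$ is closed, and
$$|A_u(z)|=\frac12\Big|\sum_i\int\big(\gamma_i-\gamma_i(-3r)\big)\wedge\gamma_i'\Big|\leq\frac12\sum_i\ell_i^2 .\qedhere$$
\end{proof}

\begin{prop}\label{trap}
There is $\varepsilon_0=\varepsilon_0(m)>0$ with the following property. Let $F\subset\R^m$ be a closed cone with vertex $0$ that contains $\{|x_1|\geq3\}\times Z_1$, and let $\Omega=U(0,1)\setminus F$. Let $f:\R^m\setminus\{0\}\to\QQ(\R^2)$ be homogeneous of degree $0$ and Lipschitz on the unit sphere. Assume that
$$f=T\text{ on }F,\qquad A_f=\pi\text{ on }Z_1,\qquad E:=\Dir(f;U(0,1))\leq\varepsilon_0 .$$
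Then every $u$ that is Dirichlet minimizing in $\Omega$, with $\xi\circ u-\xi\circ f\in W_0^{1,2}(\Omega)$, satisfies
$$\limsup_{\Omega\ni x\to0}\G(u(x),T)\geq\sin(\pi/Q).$$
\end{prop}

\begin{proof}
All constants in this proof depend only on $m$. Extend $u$ by $f$ outside $\Omega$, and let $D(r)=\Dir(u;U(0,r))$.

Since $F$ is a cone, for almost every $r<1$ the degree $0$ extension of $u|_{\partial U(0,r)}$ is a competitor. As in the monotonicity formula of \cite{GZ}, this gives $D(r)\leq rD'(r)/(m-2)$. So $r^{2-m}D(r)$ is nondecreasing on $(0,1]$. For $r\geq1$ we have $D(r)\leq\Dir(f;U(0,r))$. Therefore
\begin{equation}\label{morrey}
D(r)\leq E\,r^{m-2}\quad\text{for all }r>0 .
\end{equation}

For every $r>0$ we have $u=T$ on $\{|x_1|\geq3r\}\times Z_r$, and $[-3r,3r]\times Z_r\subset U(0,4r)$. Integrating \eqref{jac} in $x_1$ shows that $A_u\in W^{1,1}(Z_r)$, with $\int_{Z_r}|\nabla A_u|\leq CD(4r)$. Put
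$$a(r)=\mean_{Z_r}A_u .$$
The Poincar\'e inequality and \eqref{morrey} give
\begin{equation}\label{means}
\mean_{Z_r}|A_u-a(r)|\leq CE,\qquad\mean_{Z_r}\,r\,e_u\leq CE .
\end{equation}
By Lemma \ref{quant}(1), $\dist(a(r),\pi\mathbb Z)\leq CE$ for all $r>0$. We choose $\varepsilon_0$ so that this is at most $\pi/4$.

The function $a$ is continuous on $(0,\infty)$. For $r\geq2$ the set $\R\times Z_r$ misses the unit ball, so $a(r)=\pi$. It follows that
$$|a(r)-\pi|\leq\pi/4\quad\text{for all }r>0 .$$
If the conclusion were false, Lemma \ref{quant}(2) and \eqref{means} would give $|a(r)|\leq CE$ for small $r$. This is a contradiction once $\varepsilon_0$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem B]
For $m=3$ put $x''=(x_2,x_3)$, and for $m\geq4$ put $x''=(x_2,\dots,x_{m-1})$. In both cases let $x'=(x_1,x'')$. For $x'\neq0$ define
$$\vartheta=\begin{cases}0&\text{if }x_1\leq-|x''|/2,\\ \frac12+x_1/|x''|&\text{if }|x_1|<|x''|/2,\\ 1&\text{if }x_1\geq|x''|/2,\end{cases}
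\qquad V=\sum_{k=1}^Q\big[\big[e^{2\pi i(k+\vartheta)/Q}\big]\big].$$
Then $V=T$ where $|x_1|\geq|x''|/2$. Along a line $\R\times\{z\}$ with $z\in Z_1$, each of the $Q$ points travels along the unit circle to the next one, so $A_V=\pi$. Moreover
$$|DV|^2=\frac{4\pi^2}{Q}|\nabla\vartheta|^2\leq\frac{C}{Q|x'|^2}.$$
As $x'$ has at least three components, $\Dir(V;U(0,1))\leq C(m)/Q$. We choose $Q_0(m)\geq3$ so that this is at most $\varepsilon_0/2$ for $Q\geq Q_0$.

If $m=3$, Proposition \ref{trap} applies with $F=\{|x_1|\geq|x''|\}$ and $f=V$.

Let $m\geq4$. For $0<\varepsilon<1/10$ define
$$h(x')=\frac2\varepsilon\,\frac{x_1^2-|x''|^2}{|x'|},\qquad h(0)=0,\qquad F=\{x_m\leq h(x')\}.$$
The function $h$ is Lipschitz. The cone $\partial F$ is smooth away from $0$ and meets the unit sphere orthogonally. So $\Omega=U(0,1)\setminus F$ is a Lipschitz domain. If $z\in Z_1$ and $|x_1|\geq3$, then $|x_1|\geq2|x''|$, and $h(x')\geq6|x'|/(5\varepsilon)>x_m$. Thus $F$ contains $\{|x_1|\geq3\}\times Z_1$.

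Near the $x_m$-axis we replace $V$ by $T$. Put
$$\eta=\min\Big\{1,\Big(\frac{|x'|}{\varepsilon|x|}-1\Big)_+\Big\},\qquad f=I_\eta(T,V).$$
This function is homogeneous of degree $0$ and Lipschitz on the unit sphere. On $\R\times Z_1$ we have $\eta=1$, so $A_f=\pi$ on $Z_1$.

We check that $f=T$ on $F$. Where $|x_1|\geq|x''|/2$ we already have $V=T$. If $x\in F$ and $|x_1|<|x''|/2$, then $x_m\leq-6|x'|/(5\varepsilon)$. Hence $|x'|\leq\varepsilon|x|$ and $\eta(x)=0$.

On the unit sphere, the set where $0<\eta<1$ has measure at most $C\varepsilon^{m-1}$. On that set $|Df|\leq C(Q)/\varepsilon$ by \eqref{interp}. Therefore
$$\Dir(f;U(0,1))\leq\frac{\varepsilon_0}2+C(m,Q)\,\varepsilon^{m-3}.$$
Since $m\geq4$, this is at most $\varepsilon_0$ for small $\varepsilon$, and Proposition \ref{trap} applies.

In both cases, the boundary values $g$ are equal to $T$ on $\partial\Omega\cap F$ and to $f$ on the rest of $\partial\Omega$. They are the restriction of the Lipschitz function $x\mapsto I_{|x|}(T,f(x))$ on the closed unit ball, and they are constant near $0$.
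\end{proof}

\begin{rem*}
The hypothesis $n\geq2$ in Theorem B is necessary, since for $n=1$ a minimizer consists of $Q$ ordered harmonic functions (Theorem 2.16 in \cite{Alm}). We have not determined the least $Q$ for which discontinuities occur, nor the best exponent $\sigma$ in Theorem A.
\end{rem*}

\end{document}
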